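\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\setlist[enumerate]{label=\textup{\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

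\title[Uniqueness and selection of KPP fronts]{Non-cooperative Fisher--KPP systems: uniqueness, convergence and selection of traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the traveling waves of non-cooperative Fisher--KPP systems with Lotka--Volterra competition. For two components and arbitrary coefficients, we prove that the profile of each speed is unique up to translation and converges at the back to a constant steady state. Both properties can fail with three components or more. We also determine the limit of the two-component waves as the mutation rate vanishes. This settles a conjecture of Girardin: its bistable part is false, and its monostable part is true outside an explicit resonance, at which it can fail.
\end{abstract}

\maketitle

\section{Introduction}

A population made of $N\geq2$ phenotypes that diffuse, mutate and compete is commonly modeled by the system
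\[
\partial_t\bu-\bD\partial_{xx}\bu=\bL\bu-(\bC\bu)\circ\bu,\tag{$E_{KPP}$}
\]
where $\circ$ is the entry-by-entry product. Although this system has no comparison principle, Girardin constructed its traveling waves in \cite{G1} and described their leading edge in \cite{G2}. Two questions remain. Is the profile unique? What is left behind the front?

In \cite{G2}, these questions were answered when the system reduces to a scalar equation. For two components with small mutations, an answer to the second one was conjectured and partially confirmed. Here we treat all two-component systems, settle that conjecture, and show that the restriction to two components is necessary.

The results are stated below and proved in Sections 2, 3 and 4. Section 5 compares them with the conjecture and lists what remains open.

\subsection{The KPP system and its traveling waves}

We keep the notations of \cite{G2}. In particular, $\mathsf{K}$ is the nonnegative cone, $\gg$ is the component-wise strict order, $(\be_i)$ is the canonical basis and $\lambda_{PF}$, $\bn_{PF}$ are the Perron--Frobenius eigenvalue and unit eigenvector. We write $\one=(1,\dots,1)^T$. Our standing assumption is the following.
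\begin{itemize}
\item[$(H)$] $\bD=\diag(\mathbf d)$ with $\mathbf d\gg\zero$, $\bC\gg\zero$, $\bL$ is irreducible with nonnegative off-diagonal entries, and $\lambda_{PF}(\bL)>0$.
\end{itemize}
Let $\mathbf f(\bv)=\bL\bv-(\bC\bv)\circ\bv$. Its zeros in $\mathsf K$ are called \emph{steady states}. A \emph{profile} of speed $c\geq 0$ is a bounded positive solution on $\R$ of
\[
-\bD\bp''-c\bp'=\mathbf f(\bp)\tag{$TW[c]$}
\]
such that $\bp(+\infty)=\zero$ and $\liminf_{-\infty}p_i>0$ for some $i$. The set of these profiles is $\mathscr P_c$.

We use the following known facts. By \cite[Theorems 1.4, 1.5, 1.7]{G1}, a positive steady state exists, every profile satisfies $\liminf_{-\infty}p_i>0$ for all $i$, and $\mathscr P_c\neq\emptyset$ if and only if
\[
c\geq c^\star=\min_{\mu>0}\frac{\lambda_{PF}(\mu^2\bD+\bL)}{\mu}.
\]
Let $\mu_c$ be the smallest positive solution of $\lambda_{PF}(\mu^2\bD+\bL)=c\mu$, and let $k_c=1$ if $c=c^\star$ and $k_c=0$ otherwise. By \cite[Theorem 1.1]{G2}, for every $\bp\in\mathscr P_c$ there is $A>0$ such that
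\begin{equation}\label{eq:edge}
\bp(\xi)\sim A\xi^{k_c}\ee^{-\mu_c\xi}\bn_{PF}(\mu_c^2\bD+\bL),\qquad \bp'(\xi)\sim-\mu_c\bp(\xi)\qquad\text{as }\xi\to+\infty.
\end{equation}

\subsection{Results: two components with arbitrary mutations}

\begin{thm}\label{thm:main}
Assume $N=2$. For all $c\geq c^\star$, the profile $\bp\in\mathscr P_c$ is unique up to translation and converges as $\xi\to-\infty$ to a positive steady state.
\end{thm}

This theorem is proved in Section 2.

The same conclusion was obtained in \cite[Theorem 1.2]{G2}, for any $N$, when $\bD=\bI$ and all components suffer the same, possibly nonlinear, competition. For $(E_{KPP})$, this means that all rows of $\bC$ are equal. We know of no other uniqueness result in the non-cooperative regime.

More is known about convergence. For $N=2$, it was proved in various cases with a unique positive steady state by Griette--Raoul \cite{GR}, by Girardin \cite[Appendix B]{G3} following Cantrell--Cosner--Yu \cite{CCY}, and by Griette--Matano \cite{GM1,GM2}. Girardin--Griette \cite{GG} proved it for any $N$ and $\bD$ under symmetry and spectral conditions on $\bL$ and $\bC$, and noted that the bistable two-component case was unresolved. Theorem \ref{thm:main} allows unequal diffusion rates and several positive steady states. The limit need not be stable, as shown by an example in \cite[Section 5.1]{G2}.

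\subsection{Results: two components with small mutations}

Let $N=2$ and
\[
\bL=\bR+\eta\bM,\qquad \bR=\diag(\mathbf r),\quad\mathbf r\gg\zero,\quad m_{1,2}>0,\quad m_{2,1}>0,\quad\eta>0.
\]
Whenever $N=2$, the index $j$ stands for $3-i$. Define
\[
\alpha_i=\frac{r_i}{c_{i,i}},\qquad \rho_i=r_j-c_{j,i}\alpha_i.
\]
As in \cite{G2}, we discard the case $\rho_1=\rho_2=0$. For $\eta=0$, the steady states are $\zero$, $\alpha_1\be_1$, $\alpha_2\be_2$ and, if and only if $\rho_1\rho_2>0$, one positive state $\bv_m$. We call a state \emph{stable} if it is locally asymptotically stable in $\mathsf K$ for $\bu'=\bR\bu-(\bC\bu)\circ\bu$, and \emph{unstable} otherwise. Classically:
\begin{itemize}
\item $\alpha_i\be_i$ is stable if and only if $\rho_i<0$ or $\rho_i=0<\rho_j$;
\item $\bv_m$ is stable if and only if $\rho_1,\rho_2>0$.
\end{itemize}
The system is \emph{bistable} if $\rho_1,\rho_2<0$. Otherwise it is \emph{monostable}, and its unique stable state is denoted $\bv_s$.

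Let $(\bp_\eta)_{\eta>0}$ be profiles with speeds $c_\eta\to c_0$ as $\eta\to0$. Conjecture 1.4 of \cite{G2} makes the following predictions, up to translations.
\begin{enumerate}
\item In the bistable case, assume that the front between $\alpha_1\be_1$ and $\alpha_2\be_2$ has nonzero speed, and let $\alpha_i\be_i$ be the invading state. Then $\bp_\eta$ converges to a wave that connects $\zero$ to $\alpha_i\be_i$ and has a null $j$-th component.
\item In the monostable case, either $\bp_\eta$ converges to a component-wise monotonic wave connecting $\zero$ to $\bv_s$, or it splits into a scalar wave connecting $\zero$ to an unstable $\alpha_i\be_i$ and a component-wise monotonic wave connecting $\alpha_i\be_i$ to $\bv_s$.
\end{enumerate}
Theorem 1.5 of \cite{G2} shows, in most monostable cases, that a subsequence converges locally to one of three types of connections, without deciding which. The limit of the minimal speed was studied by Morris--B\"orger--Crooks \cite{MBC}, and a related limit of the profiles by Griette--Raoul \cite{GR}.

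We will see that $c_0\geq2\sqrt{d_ir_i}$ for both $i$. Let $P_i$ be the scalar KPP front,
\[
-d_iP_i''-c_0P_i'=P_i(r_i-c_{i,i}P_i),\qquad P_i(-\infty)=\alpha_i,\quad P_i(0)=\frac{\alpha_i}{2},\quad P_i(+\infty)=0,
\]
whose decay rate is
\[
\nu_i=\frac{c_0-\sqrt{c_0^2-4d_ir_i}}{2d_i}.
\]
The invasion turns out to be led by the component with the steeper front.

\begin{thm}\label{thm:selection}
Assume $\nu_i>\nu_j$. After a suitable translation of each $\bp_\eta$, the following holds as $\eta\to0$.
\begin{enumerate}
\item If $\alpha_i\be_i$ is stable, then $\bp_\eta\to P_i\be_i$ uniformly in $\R$.
\item If $\alpha_i\be_i$ is unstable, then $(TW[c_0])$ with $\eta=0$ has, up to translation, a unique nonconstant bounded nonnegative solution $\bq_{back}$ with $\bq_{back}(+\infty)=\alpha_i\be_i$. It is component-wise monotonic, $\bq_{back}(-\infty)=\bv_s$, and there exists $T_\eta\to+\infty$ such that
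\[
\sup_{\xi\in\R}\left|\bp_\eta(\xi)-P_i(\xi)\be_i-\bq_{back}(\xi+T_\eta)+\alpha_i\be_i\right|\to0.
\]
\end{enumerate}
\end{thm}

The \emph{resonance} $\nu_1=\nu_2$ forces $(d_1-d_2)\nu_1^2=r_2-r_1$. Unless $(d_1,r_1)=(d_2,r_2)$, it therefore occurs for at most one value of $c_0$. To describe it, let $\lambda_\eta$ be the smallest root of $\lambda\mapsto\det(\lambda^2\bD-c_\eta\lambda\bI+\bR+\eta\bM)$ and let
\[
\sigma_\eta=\frac{d_1\lambda_\eta^2-c_\eta\lambda_\eta+r_1+\eta m_{1,1}}{\eta m_{2,1}}.
\]
By Lemma \ref{lem:roots} below, all roots are real and $\sigma_\eta>0$.

\begin{thm}\label{thm:resonance}
Assume $\nu_1=\nu_2$ and let $\eta\to0$ along a sequence such that $\sigma_\eta\to\sigma\in[0,+\infty]$.

If $\sigma=+\infty$, respectively $\sigma=0$, the conclusions of Theorem \ref{thm:selection} hold with $i=1$, respectively $i=2$.

Otherwise, suitable translates of $\bp_\eta$ converge, uniformly on right half-lines, to a solution $\bq_\sigma\gg\zero$ of $(TW[c_0])$ with $\eta=0$, which depends on the sequence only through $\sigma$. It connects $\zero$ to a nonzero steady state, equal to $\bv_s$ in the monostable case. If this state is stable, the convergence is uniform in $\R$.
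\end{thm}

These two theorems are proved in Section 3. By $(TW[c])$, the convergence to each limiting wave also holds in $\mathscr C^2_{loc}$.

\subsection{Results: three components or more}

\begin{thm}\label{thm:three}
Let $N\geq3$ and $\bD=\bI$.
\begin{enumerate}
\item There exist $\bL$ and $\bC$ satisfying $(H)$ such that $\mathscr P_{c^\star}$ contains two profiles that are not translates of each other.
\item There exist $\bL$ and $\bC$ satisfying $(H)$ such that, for all large $c$, $\mathscr P_c$ contains a profile with no limit at $-\infty$.
\end{enumerate}
\end{thm}

This theorem is proved in Section 4.

Similar phenomena are known for the nonlocal Fisher--KPP equation \cite{HKNT}. A three-component KPP system with limit cycles and periodic wave trains was given in \cite{G3}, where the existence of waves connecting $\zero$ to these wave trains was left open. We show in Section 5.2 that there are none, so a different example is needed for ii).

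\section{Two-component systems with arbitrary mutations}

In this section, $N=2$ and we prove Theorem \ref{thm:main}. Here and later, we use without mention that bounded solutions of $(TW[c])$ have bounded derivatives, that their translates are relatively compact in $\mathscr C^2_{loc}$, and that their limits at $\pm\infty$, when they exist, are zeros of $\mathbf f$.

\subsection{Preparatory lemmas}

Let $\chi_i(\lambda)=d_i\lambda^2-c\lambda+l_{i,i}$ and
\[
\Delta(\lambda)=\det(\lambda^2\bD-c\lambda\bI+\bL)=\chi_1(\lambda)\chi_2(\lambda)-l_{1,2}l_{2,1}.
\]

\begin{lem}\label{lem:roots}
Let $c\geq c^\star$. Then $\Delta$ has four real roots $\lambda_-<\mu_c\leq\mu'<\lambda_+$. Both $\chi_i$ are negative at $\mu_c$ and $\mu'$, and their zeros lie in $(\lambda_-,\lambda_+)$. Moreover, $c-2d_i\mu_c\geq0$ for at least one $i$.
\end{lem}

\begin{proof}
The eigenvalue $\lambda_{PF}(\lambda^2\bD-c\lambda\bI+\bL)$ is positive for $\lambda\leq0$. It vanishes exactly at the roots of $\Delta$ in the interval $I=\{\chi_1<0\}\cap\{\chi_2<0\}$, so $\mu_c$ is the smallest of these roots. The quartic $\Delta$ is negative at the zeros of $\chi_1$ and $\chi_2$, and in particular on $\partial I$. Hence it has a root on each side of all these zeros, and two roots in $I$, counted with multiplicity. Finally,
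\[
0\leq\Delta'(\mu_c)=(c-2d_1\mu_c)|\chi_2(\mu_c)|+(c-2d_2\mu_c)|\chi_1(\mu_c)|.\qedhere
\]
\end{proof}

In view of Section 3, the rest of this subsection also allows $l_{1,2}=l_{2,1}=0$. Fix $\mu>0$ such that $\chi_1(\mu)\leq0$ and $\chi_2(\mu)\leq0$, and let $\beta_i=c-2d_i\mu$. With a function $\bw$ we associate $\by=\ee^{\mu\xi}\bw$ and the \emph{fluxes}
\[
\Phi_i[\bw]=d_iy_i'+\beta_iy_i.
\]
They vanish at $-\infty$ if $\bw$ and $\bw'$ are bounded. Let $\bp$ and $\tilde\bp$ be bounded nonnegative solutions of $(TW[c])$. Then
\begin{equation}\label{eq:flux}
\Phi_i[\bp]'=\ee^{\mu\xi}\left(-\chi_i(\mu)p_i-l_{i,j}p_j+p_i(\bC\bp)_i\right).
\end{equation}
Since $\mathbf f$ is quadratic, each of the pairs
\begin{equation}\label{eq:pairs}
(\bw,\bv)=\left(\bp-\tilde\bp,\tfrac12(\bp+\tilde\bp)\right),\qquad(\bw,\bv)=(\pm\bp',\bp)
\end{equation}
satisfies $\bD\bw''+c\bw'+D\mathbf f(\bv)\bw=\zero$, that is
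\begin{equation}\label{eq:lin}
\Phi_i[\bw]'=(\bB\by)_i,\qquad b_{i,i}=-\chi_i(\mu)+2c_{i,i}v_i+c_{i,j}v_j,\qquad b_{i,j}=c_{i,j}v_i-l_{i,j}.
\end{equation}
With $\kappa_-=c_{1,2}/c_{2,1}$, we have
\begin{equation}\label{eq:minus}
b_{1,1}-\kappa_-b_{2,1}\geq2c_{1,1}v_1,\qquad \kappa_-b_{2,2}-b_{1,2}\geq2\kappa_-c_{2,2}v_2.
\end{equation}
We write $\bw\preceq\zero$ when $w_1\leq0\leq w_2$.

\begin{lem}\label{lem:comparison}
Let $(\bw,\bv)$ be as in \eqref{eq:pairs} and assume $c_{i,j}v_i\geq l_{i,j}$ in $I=(-\infty,\xi_0)$ for both $i$.
\begin{enumerate}
\item If $\xi_0<+\infty$ and $\bw(\xi_0)\preceq\zero$, then $\bw\preceq\zero$ in $I$.
\item If $\xi_0=+\infty$, $|\bB||\by|$ is integrable and both $\Phi_i[\bw]$ vanish at $+\infty$, then $\bw=\zero$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(z_1,z_2)=(y_1,-y_2)$, so that $(d_iz_i'+\beta_iz_i)'=b_{i,i}z_i-b_{i,j}z_j$ with $b_{i,j}\geq0$. Integrate over a connected component of $\{z_i>0\}\cap I$. The boundary terms are nonpositive, because $z_i$ vanishes at a finite endpoint and the flux vanishes at an infinite one. Summing over the components gives $\int_Ib_{i,i}z_i^+\leq\int_Ib_{i,j}z_j^+$. By \eqref{eq:minus},
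\[
\int_I\left(c_{1,1}v_1z_1^++\kappa_-c_{2,2}v_2z_2^+\right)\leq0.
\]
As $w_i=0$ wherever $v_i=0$, we obtain $\bw\preceq\zero$. In case ii), the same holds for $-\bw$.
\end{proof}

The next lemma adapts a classical argument for planar competitive flows \cite{Smith}.

\begin{lem}\label{lem:monotone}
If $c_{i,j}p_i\geq l_{i,j}$ near $-\infty$ for both $i$, then $\bp(-\infty)$ exists. If these inequalities hold in $\R$, then $\bp(+\infty)$ exists as well. If in addition $p_1'p_2'\leq0$ in $\R$, then $\bp'\preceq\zero$ in $\R$ or $-\bp'\preceq\zero$ in $\R$.
\end{lem}

\begin{proof}
If $p_1'p_2'\leq0$ at a point $\xi_0$ up to which the inequalities hold, Lemma \ref{lem:comparison} i) shows that $\bp'\preceq\zero$ in $(-\infty,\xi_0]$ or $-\bp'\preceq\zero$ in $(-\infty,\xi_0]$. On an interval where $p_1'p_2'>0$, both components are monotonic too. The three statements follow.
\end{proof}

\begin{lem}\label{lem:diagonal}
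If a real $2\times2$ matrix $\mathbf A$ has positive diagonal entries and positive determinant, then $\diag(1,\theta)\mathbf A$ has a positive definite symmetric part for some $\theta>0$.
\end{lem}

\begin{proof}
We need $(a_{1,2}+\theta a_{2,1})^2<4\theta a_{1,1}a_{2,2}$. Take $\theta=|a_{1,2}/a_{2,1}|$ if $a_{1,2}a_{2,1}\neq0$, and $\theta$ large or small otherwise.
\end{proof}

\subsection{Convergence at the back}

Until the end of Section 2, $c\geq c^\star$ and $\mu=\mu_c$.

\begin{prop}\label{prop:back}
Every $\bp\in\mathscr P_c$ converges at $-\infty$ to a positive steady state.
\end{prop}

The case distinction below is in the spirit of \cite{CCY,GM2}, and the Lyapunov function of the first case is the one used in \cite{BNPR,GG}.

\begin{proof}
Let $\bv$ be a positive steady state and $\gamma_i=l_{i,j}/v_i-c_{i,j}$.

\emph{Case 1: $\max(\gamma_1,\gamma_2)\geq0$.} With $\mathbf x=\bp-\bv$, the equality $f_i(\bv)=0$ gives
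\[
-\frac{x_if_i(\bp)}{p_i}=\left(c_{i,i}+\frac{l_{i,j}p_j}{v_ip_i}\right)x_i^2-\gamma_ix_1x_2.
\]
We claim that $-\sum_i\omega_ix_if_i(\bp)/p_i\geq\delta|\mathbf x|^2$ for some positive constants $\omega_1,\omega_2,\delta$. If $\gamma_1\gamma_2\leq0$, apply Lemma \ref{lem:diagonal} with $a_{i,i}=c_{i,i}$ and $a_{i,j}=-\gamma_i$. If $\gamma_1,\gamma_2>0$, take $\omega_i=v_i/l_{i,j}$. Then $0<\omega_i\gamma_i<1$, and the claim follows from $\frac{p_2}{p_1}x_1^2+\frac{p_1}{p_2}x_2^2\geq2|x_1x_2|$.

The function
\[
E=\sum_i\omega_i\left(d_i\frac{x_ip_i'}{p_i}+c(p_i-v_i\ln p_i)\right)
\]
is bounded in $(-\infty,0)$ and satisfies
\[
E'=\sum_i\omega_i\left(d_iv_i\frac{(p_i')^2}{p_i^2}-\frac{x_if_i(\bp)}{p_i}\right)\geq\delta|\mathbf x|^2.
\]
Thus the Lipschitz function $\mathbf x$ is square integrable in $(-\infty,0)$, and $\bp(-\infty)=\bv$.

\emph{Case 2: $\gamma_1,\gamma_2<0$.} Let $h_i=l_{i,j}/c_{i,j}$, so that $v_i>h_i$, and write
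\begin{equation}\label{eq:split}
f_i(\bu)=u_i(l_{i,i}-c_{i,i}u_i)+c_{i,j}u_j(h_i-u_i).
\end{equation}
From $f_i(\bv)=0$ we get $l_{i,i}>c_{i,i}h_i$. Hence $f_i(\bu)>0$ for all $\bu\in\mathsf K$ with $0<u_i\leq h_i$. The positive number $\liminf_{-\infty}p_i$ is the minimum of the $i$-th component of some limit of translates of $\bp$, and $f_i\leq0$ at such a minimum. Therefore $\liminf_{-\infty}p_i>h_i$ for both $i$, and Lemma \ref{lem:monotone} applies.
\end{proof}

\subsection{Uniqueness up to translation of the profile}

Let
\[
\kappa_+=-\frac{\chi_1(\mu)}{l_{2,1}}=-\frac{l_{1,2}}{\chi_2(\mu)}>0.
\]
For all $\bv\gg\zero$, the matrix $\bB$ of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:plus}
\begin{aligned}
b_{1,1}+\kappa_+b_{2,1}&=2c_{1,1}v_1+(c_{1,2}+\kappa_+c_{2,1})v_2>0,\\
b_{1,2}+\kappa_+b_{2,2}&=(c_{1,2}+\kappa_+c_{2,1})v_1+2\kappa_+c_{2,2}v_2>0.
\end{aligned}
\end{equation}
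The weight $\kappa_+$ controls the difference of two profiles where its components have the same sign, and $\kappa_-$ controls it where they have opposite signs. The point of the proof is that one can switch weights at each change of sign.

\begin{prop}
Any two profiles $\bp,\tilde\bp\in\mathscr P_c$ are translates of each other.
\end{prop}

\begin{proof}
By \eqref{eq:flux} and \eqref{eq:edge},
\[
\lim_{+\infty}\left(\Phi_1[\bp]+\kappa_+\Phi_2[\bp]\right)=\int_\R\ee^{\mu\xi}\left(p_1(\bC\bp)_1+\kappa_+p_2(\bC\bp)_2\right)\in(0,+\infty).
\]
Translate $\tilde\bp$ so that this number is the same for both profiles. With $\bw=\bp-\tilde\bp$ and $\Phi_i=\Phi_i[\bw]$, this means
\begin{equation}\label{eq:normalization}
\lim_{+\infty}(\Phi_1+\kappa_+\Phi_2)=0.
\end{equation}
Assume by contradiction that $\bw\neq\zero$. Profiles are real analytic and $b_{i,j}\neq0$ near $+\infty$. By \eqref{eq:lin}, neither $y_1$ nor $y_2$ is identically zero, so the set $\mathsf Z$ of zeros of $y_1y_2$ is locally finite. Outside $\mathsf Z$, let $s_i$ be the sign of $y_i$ and define
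\[
H=s_1\Phi_1+\kappa s_2\Phi_2,\qquad\kappa=\begin{cases}\kappa_+&\text{if }s_1=s_2,\\ \kappa_-&\text{if }s_1\neq s_2.\end{cases}
\]
By \eqref{eq:lin}, \eqref{eq:minus} and \eqref{eq:plus},
\begin{equation}\label{eq:increase}
H'=(b_{1,1}+s_1s_2\kappa b_{2,1})|y_1|+(\kappa b_{2,2}+s_1s_2b_{1,2})|y_2|>0\quad\text{in }\R\setminus\mathsf Z.
\end{equation}
At a zero $\zeta$ of $y_i$, the one-sided limits of $s_i\Phi_i$ are
\begin{equation}\label{eq:jump}
(s_i\Phi_i)(\zeta^\pm)=\pm d_i|y_i'(\zeta)|.
\end{equation}

\emph{Step 1: $H$ is positive somewhere.} By Lemma \ref{lem:roots}, we may assume from the start that the components are numbered so that $\beta_2\geq0$.

Suppose first that $y_1$ has no zero near $-\infty$. By \eqref{eq:increase} and \eqref{eq:jump}, $H$ is increasing there, jumps included. Since $H(-\infty)=0$, it is positive there.

Suppose next that the zeros of $y_1$ accumulate at $-\infty$. By Proposition \ref{prop:back}, $\bB$ has a limit $\bB_\infty$ at $-\infty$, associated with a positive $\bv$. Its diagonal is positive. By \eqref{eq:minus} and \eqref{eq:plus},
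\[
\begin{pmatrix}1&\kappa_+\\1&-\kappa_-\end{pmatrix}\bB_\infty\quad\text{has the sign pattern}\quad\begin{pmatrix}+&+\\+&-\end{pmatrix},
\]
whence $\det\bB_\infty>0$. Let $(\theta_1,\theta_2)=(1,\theta)$ be given by Lemma \ref{lem:diagonal}. The function $F=\sum_i\theta_i(d_iy_iy_i'+\frac12\beta_iy_i^2)$ vanishes at $-\infty$, and
\[
F'=\sum_i\theta_id_i(y_i')^2+\by^T\diag(1,\theta)\bB\by>0\quad\text{near }-\infty.
\]
Hence $F(\zeta)>0$ at some zero $\zeta$ of $y_1$. Since $\beta_2\geq0$, this gives $(y_2\Phi_2)(\zeta)>0$, and then $H(\zeta^+)>0$ by \eqref{eq:jump}.

\emph{Step 2: positivity propagates to the right.} Let $\zeta$ be a zero of $y_i$ with $H(\zeta^-)>0$. By \eqref{eq:jump}, $(s_j\Phi_j)(\zeta^-)>0$. By \eqref{eq:jump} again, $y_j(\zeta)\neq0$, so $s_j\Phi_j$ is continuous at $\zeta$. As $(s_i\Phi_i)(\zeta^+)\geq0$, we get $H(\zeta^+)>0$, whichever weight is used. Together with \eqref{eq:increase} and Step 1, this shows that $H>0$ near $+\infty$, outside $\mathsf Z$.

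\emph{Step 3: contradiction at the edge.} The function $(\bw,\bw')$ solves a linear system whose coefficients converge exponentially fast at $+\infty$. By Lemma \ref{lem:roots}, the limiting system has a real spectrum. Classical asymptotic integration \cite[Chapter X]{Hartman} then provides a root $\lambda$ of $\Delta$, an integer $k\in\{0,1\}$ and a nonzero $\mathbf z\in\ker(\lambda^2\bD-c\lambda\bI+\bL)$ such that
\[
(\bw,\bw')(\xi)=\xi^k\ee^{-\lambda\xi}\left((\mathbf z,-\lambda\mathbf z)+o(1)\right).
\]
Since $l_{1,2}l_{2,1}\neq0$, we have $z_1z_2\neq0$. So $\mathsf Z$ is bounded above, and $H$ is positive and increasing near $+\infty$.

By \eqref{eq:edge}, $\lambda\neq\lambda_-$. If $\lambda=\lambda_+$, then $\by$ and $\by'$ vanish at $+\infty$, and so does $H$. If $\lambda\in\{\mu,\mu'\}$, then $z_1z_2>0$, so $H=\pm(\Phi_1+\kappa_+\Phi_2)$ near $+\infty$, and $H(+\infty)=0$ by \eqref{eq:normalization}. Both cases are contradictory.
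\end{proof}

\section{Two-component systems with vanishingly small mutations}

In this section, we prove Theorems \ref{thm:selection} and \ref{thm:resonance}. The polynomials $\chi_i$ associated with $(\eta,c_\eta)$ are denoted $\chi_{i,\eta}$.

By Lemma \ref{lem:roots}, $\chi_{1,\eta}$ and $\chi_{2,\eta}$ are negative at a common point. In the limit, the intervals $\{\chi_{i,0}\leq0\}$ are nonempty and intersect. Thus $c_0\geq2\sqrt{d_ir_i}$, the left endpoint of the $i$-th interval is $\nu_i$, and
\[
\mu=\max(\nu_1,\nu_2)\quad\text{satisfies}\quad\chi_{i,0}(\mu)\leq0\ \text{ and }\ 0<\mu<\frac{c_0}{d_i}\ \text{ for both }i.
\]
With this $\mu$, Lemmas \ref{lem:comparison} and \ref{lem:monotone} apply in the whole line to the set $\mathscr S$ of bounded nonnegative solutions of
\[
-\bD\bq''-c_0\bq'=\bR\bq-(\bC\bq)\circ\bq.
\]
In particular, every $\bq\in\mathscr S$ converges to steady states at $\pm\infty$. Each of its components is positive or identically zero.

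By \eqref{eq:split} and the maximum principle, $p_{\eta,i}\leq\max(l_{i,i}/c_{i,i},l_{i,j}/c_{i,j})$. Hence, as $\eta\to0$, any translates of $\bp_\eta$ converge up to extraction in $\mathscr C^2_{loc}$ to an element of $\mathscr S$.

\subsection{Preparatory lemmas on the limiting system}

\begin{lem}\label{lem:invasible}
Let $\bq\in\mathscr S$ with $q_i>0$ and $q_i(-\infty)=0$. Then $r_i\leq(\bC\bq(-\infty))_i$. In particular, $\bq(-\infty)\neq\zero$ for all nonzero $\bq\in\mathscr S$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 4.2]{G2}. If the inequality fails, $\ee^{c_0\xi/d_i}q_i'$ is decreasing near $-\infty$, where it vanishes. Then $q_i'<0$ near $-\infty$, which contradicts $q_i>0=q_i(-\infty)$.
\end{proof}

\begin{lem}\label{lem:ordered}
If $\bq,\tilde\bq\in\mathscr S$ have the same nonzero limit at $+\infty$, then $\bw=\bq-\tilde\bq$ satisfies $w_1w_2\leq0$ in $\R$.
\end{lem}

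\begin{proof}
Assume by contradiction that, say, $\bw(\xi_0)\gg\zero$. By Lemma \ref{lem:comparison} i) applied to $\pm\bw$, no component of $\bw$ vanishes in $[\xi_0,+\infty)$. Choose $i$ with $q_i(+\infty)>0$ and let
\[
G=d_i\ee^{c_0\xi/d_i}\tilde q_i^{\,2}\left(\frac{q_i}{\tilde q_i}\right)',\qquad\text{so that}\qquad G'=\ee^{c_0\xi/d_i}q_i\tilde q_i(\bC\bw)_i>0\ \text{ in }[\xi_0,+\infty).
\]
On this half-line, $q_i/\tilde q_i$ is larger than $1$ and tends to $1$, so $G$ remains negative. Therefore $G'$, and thus $\ee^{c_0\xi/d_i}|\bw|$, is integrable near $+\infty$. Since $\mu<c_0/d_i$, the function $\by=\ee^{\mu\xi}\bw$ is integrable in $\R$. It solves a linear system with bounded coefficients, so $\by$ and $\by'$ vanish at $+\infty$. Lemma \ref{lem:comparison} ii) gives $\bw=\zero$, a contradiction.
\end{proof}

Monotonic waves invading $\alpha_i\be_i$ are classical \cite{K97}. We need the following statement, which assumes neither monotonicity nor a given limit at $-\infty$.

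\begin{lem}\label{lem:classification}
Let $\bq\in\mathscr S$ be nonconstant with $\bv=\bq(+\infty)\neq\zero$. Then $\bv$ is unstable, $\bq\gg\zero$, and $q_1$ and $q_2$ are monotonic in opposite directions. If $\bv=\alpha_i\be_i$, then $\bq(-\infty)=\bv_s$ and $\bq$ is unique up to translation.
\end{lem}

\begin{proof}
Lemma \ref{lem:ordered}, applied to $\bq$ and its translates, gives $q_1'q_2'\leq0$. The monotonicity follows from Lemma \ref{lem:monotone}, and so $\bq(-\infty)\neq\bv$. Also $\bq(-\infty)\neq\zero$. Since each axis carries only one nonzero steady state, $\bq\gg\zero$. By Lemma \ref{lem:invasible},
\begin{equation}\label{eq:admissible}
\bq(-\infty)=\bv_m\qquad\text{or}\qquad\bq(-\infty)=\alpha_k\be_k\ \text{ with }\rho_k\leq0.
\end{equation}
In the monostable case, the only such state is $\bv_s$. Hence $\bq(-\infty)=\bv_s$ and $\bv$ is unstable.

In the bistable case, we must exclude $\bv=\alpha_i\be_i$. Since $\rho_i<0$, the function $d_jq_j'+c_0q_j$ would increase to $0$ near $+\infty$, and would be negative there. But \eqref{eq:flux} gives $\Phi_j[\bq]>0$, that is $d_jq_j'+c_0q_j>d_j\mu q_j>0$.

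Finally, let $\bq,\tilde\bq$ be two such solutions with $\bv=\alpha_i\be_i$. The functions $q_1-q_2$ and $\tilde q_1-\tilde q_2$ connect the same two distinct values. After a translation, $\bw=\bq-\tilde\bq$ thus satisfies $w_1(0)=w_2(0)$. Lemma \ref{lem:ordered} gives $\bw(0)=\zero$, and Lemma \ref{lem:comparison} i) gives $\bw=\zero$ in $(-\infty,0)$, hence in $\R$.
\end{proof}

\subsection{Selection at the edge}

Let $\lambda_0=\min(\nu_1,\nu_2)$. By Lemma \ref{lem:roots}, $\lambda_\eta$ lies to the left of all zeros of $\chi_{1,\eta}$ and $\chi_{2,\eta}$, and the product of these polynomials at $\lambda_\eta$ is $\eta^2m_{1,2}m_{2,1}$. Hence $\lambda_\eta\to\lambda_0$. Since
\begin{equation}\label{eq:sigma}
\sigma_\eta=\frac{\chi_{1,\eta}(\lambda_\eta)}{\eta m_{2,1}}=\frac{\eta m_{1,2}}{\chi_{2,\eta}(\lambda_\eta)},
\end{equation}
we find $\sigma_\eta\to+\infty$ if $\nu_1>\nu_2$, and $\sigma_\eta\to0$ if $\nu_1<\nu_2$. In both theorems, we may therefore assume $\sigma_\eta\to\sigma\in[0,+\infty]$.

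\begin{prop}\label{prop:edge}
Suitable translates of $\bp_\eta$ converge, uniformly on right half-lines, to some $\bq\in\mathscr S$ with $\bq(+\infty)=\zero$. If $\sigma=+\infty$, then $\bq=P_1\be_1$. If $\sigma=0$, then $\bq=P_2\be_2$. Otherwise, $\bq\gg\zero$ and $\bq$ is determined by $\sigma$.
\end{prop}

\begin{proof}
As in \cite[Section 2]{G2}, we use bilateral Laplace transforms, but we evaluate them at the root $\lambda_\eta$. For $0<\lambda<\mu_{c_\eta}$, the integrals
\[
X_i(\lambda)=\int_\R\ee^{\lambda\xi}p_{\eta,i},\qquad J_i(\lambda)=\int_\R\ee^{\lambda\xi}p_{\eta,i}(\bC\bp_\eta)_i
\]
are finite by \eqref{eq:edge}. Integration by parts gives
\begin{equation}\label{eq:laplace}
J_i(\lambda)=\chi_{i,\eta}(\lambda)X_i(\lambda)+\eta m_{i,j}X_j(\lambda).
\end{equation}
With \eqref{eq:sigma}, this yields for small $\eta$ the exact identity
\begin{equation}\label{eq:ratio}
J_1(\lambda_\eta)=\sigma_\eta J_2(\lambda_\eta).
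\end{equation}

To pass to the limit, we need a uniform tail estimate. Let $\lambda=\frac34\lambda_0$ and choose $\delta>0$ with $\chi_{i,\eta}(\lambda)\geq2\delta$ for both $i$ and all small $\eta$. Then $J_i(\lambda)\geq2\delta X_i(\lambda)$, so $\max_i(\bC\bp_\eta)_i$ exceeds $\delta$ somewhere. Translate $\bp_\eta$ so that this maximum equals $\delta$ at $0$ and is at most $\delta$ in $(0,+\infty)$. With $K$ denoting constants independent of $\eta$,
\[
2\delta X_i(\lambda)\leq J_i(\lambda)\leq\delta X_i(\lambda)+K.
\]
So $X_i(\lambda)\leq K$. As $\bp_\eta$ solves a linear system with uniformly bounded coefficients, $|\bp_\eta(\xi)|\leq K\int_{\xi-1}^{\xi+1}|\bp_\eta|$, whence
\begin{equation}\label{eq:tail}
|\bp_\eta(\xi)|\leq K\min\left(1,\ee^{-3\lambda_0\xi/4}\right).
\end{equation}
Consequently, $J_1(\lambda_\eta)+J_2(\lambda_\eta)$ is bounded. It is bounded away from $0$ by the normalization at $0$ and the uniform bound on $\bp_\eta'$. After a further bounded translation, it equals $1$ and \eqref{eq:tail} still holds.

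Let $\bq\in\mathscr S$ be a limit point of $(\bp_\eta)$. It satisfies \eqref{eq:tail}. By dominated convergence in \eqref{eq:ratio},
\begin{equation}\label{eq:masses}
\int_\R\ee^{\lambda_0\xi}q_1(\bC\bq)_1=1-\frac1{1+\sigma},\qquad\int_\R\ee^{\lambda_0\xi}q_2(\bC\bq)_2=\frac1{1+\sigma}.
\end{equation}
It remains to check that these properties determine $\bq$. If $\sigma=+\infty$, then $q_2=0$ and $q_1$ is a translate of $P_1$, fixed by \eqref{eq:masses}. One last common translation gives $q_1=P_1$. The case $\sigma=0$ is symmetric.

If $0<\sigma<+\infty$, then $\bq\gg\zero$ and $\nu_1=\nu_2=\lambda_0=\mu$, so $\chi_{i,0}(\mu)=0$. By \eqref{eq:flux}, the integrals in \eqref{eq:masses} are the limits of $\Phi_i[\bq]$ at $+\infty$. The difference of two limit points thus has vanishing fluxes at $+\infty$, and $|\bB||\by|=O(\ee^{-\lambda_0\xi/2})$ there. It is zero by Lemma \ref{lem:comparison} ii).

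The convergence is uniform on right half-lines by \eqref{eq:tail}.
\end{proof}

\subsection{Convergence at the back}

\begin{prop}\label{prop:exit}
Assume that $\bp_\eta\to\bq\in\mathscr S$ locally uniformly, and let $\bv=\bq(-\infty)$.
\begin{enumerate}
\item If $\bv$ is stable, the convergence is uniform on left half-lines.
\item If $\bv=\alpha_i\be_i$ is unstable, there exist a nonconstant $\bq_{back}\in\mathscr S$ with $\bq_{back}(+\infty)=\bv$, and $T_\eta\to+\infty$, such that $\bp_\eta-\bq-\bq_{back}(\cdot+T_\eta)+\bv\to\zero$ uniformly on left half-lines.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varepsilon>0$ be so small that the closed ball $\mathsf B_\varepsilon$ of center $\bv$ and radius $\varepsilon$ contains no other steady state of the limiting system. Choose $\xi_\varepsilon$ with $|\bq-\bv|\leq\varepsilon/2$ in $(-\infty,\xi_\varepsilon]$ and let
\[
\tau_\eta^\varepsilon=\sup\left\{\xi\leq\xi_\varepsilon\ \middle|\ |\bp_\eta(\xi)-\bv|\geq\varepsilon\right\}\in[-\infty,\xi_\varepsilon].
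\]
Then $\tau_\eta^\varepsilon\to-\infty$. If $\tau_\eta^\varepsilon$ is finite along a sequence, any limit point $\tilde\bq$ of $\bp_\eta(\cdot+\tau_\eta^\varepsilon)$ lies in $\mathsf B_\varepsilon$ on $[0,+\infty)$. Hence
\begin{equation}\label{eq:exit}
\tilde\bq\in\mathscr S,\qquad\tilde\bq(+\infty)=\bv,\qquad|\tilde\bq(0)-\bv|=\varepsilon.
\end{equation}
If $\bv$ is stable, this contradicts Lemma \ref{lem:classification}. So $\tau_\eta^\varepsilon=-\infty$ for small $\eta$, which proves i).

Now let $\bv$ be unstable and equal to, say, $\alpha_1\be_1$. Then either $\rho_1>0$, or $\rho_1=0$ and $\det\bC<0$. A positive steady state $\bu$ of the system with $\eta>0$ satisfies $c_{1,1}f_2(\bu)/u_2=c_{2,1}f_1(\bu)/u_1$, that is
\[
c_{1,1}\rho_1-u_2\det\bC=\eta\left(c_{2,1}\left(m_{1,1}+m_{1,2}\frac{u_2}{u_1}\right)-c_{1,1}\left(m_{2,2}+m_{2,1}\frac{u_1}{u_2}\right)\right).
\]
If $\bu\in\mathsf B_\varepsilon$ and $\varepsilon$ is small, independently of $\eta$, the left-hand side is positive and the right-hand side is negative. So $\mathsf B_\varepsilon$ contains no such state, and $\tau_\eta^\varepsilon$ is finite by Theorem \ref{thm:main}.

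By Lemma \ref{lem:classification}, the solutions of \eqref{eq:exit} are translates of each other and $|\tilde\bq-\bv|^2$ is nonincreasing. This function is analytic and nonconstant, hence decreasing. Thus \eqref{eq:exit} has a unique solution $\bq_{back}$. With $T_\eta=-\tau_\eta^\varepsilon$, we obtain $\bp_\eta(\cdot-T_\eta)\to\bq_{back}$ locally uniformly. Since $\bq_{back}(-\infty)=\bv_s$, this convergence is uniform on left half-lines by i).

It remains to control the interval between the two fronts. For $\varepsilon'<\varepsilon$, the functions $\bp_\eta(\cdot+\tau_\eta^{\varepsilon'})$ converge likewise to a translate of $\bq_{back}$, which leaves $\mathsf B_\varepsilon$. So $\tau_\eta^{\varepsilon'}+T_\eta$ is bounded above, while $|\bp_\eta-\bv|\leq\varepsilon'$ in $[\tau_\eta^{\varepsilon'},\xi_{\varepsilon'}]$. As $\varepsilon'$ is arbitrary, ii) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:selection} and \ref{thm:resonance}]
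All statements follow from Lemmas \ref{lem:invasible} and \ref{lem:classification} and Propositions \ref{prop:edge} and \ref{prop:exit}, together with the following observation: in the monostable case, every $\bq\in\mathscr S$ with $\bq\gg\zero$ satisfies \eqref{eq:admissible}, and $\bq(-\infty)=\bv_s$.

This observation, also used in Lemma \ref{lem:classification}, is immediate from Lemma \ref{lem:invasible} except in the borderline case $\rho_k=0>\rho_{3-k}$. There, the unstable state $\alpha_k\be_k$ meets the condition $\rho_k\leq 0$ of \eqref{eq:admissible} and must be removed from the list. The next lemma does this, using only Section 2.1.
\end{proof}

\begin{lem}\label{lem:borderline}
If $\rho_k=0>\rho_{3-k}$, no $\bq\in\mathscr S$ with $\bq\gg\zero$ satisfies $\bq(-\infty)=\alpha_k\be_k$.
\end{lem}

\begin{proof}
Take $k=1$, so that $\det\bC<0$, and assume that such a $\bq$ exists. Let $g_i=r_i-(\bC\bq)_i$ and $a_i=q_i'/q_i$. Then
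\[
d_i(a_i'+a_i^2)+c_0a_i=-g_i,\qquad c_{1,1}g_2-c_{2,1}g_1=|\det\bC|\,q_2.
\]
The functions $a_i$ are bounded by the Harnack inequality. Hence
\[
E=c_{1,1}(d_2a_2+c_0\ln q_2)-c_{2,1}\frac{d_1q_1'+c_0q_1}{\alpha_1}
\]
tends to $-\infty$ at $-\infty$. On the other hand,
\[
E'=-c_{1,1}d_2a_2^2-|\det\bC|\,q_2-c_{2,1}\frac{(\alpha_1-q_1)g_1}{\alpha_1}.
\]
Since $g_1=c_{1,1}(\alpha_1-q_1)-c_{1,2}q_2$, we have $(\alpha_1-q_1)g_1\geq-c_{1,2}^2q_2^2/(4c_{1,1})$. As $q_2(-\infty)=0$, it follows that $E'<0$ near $-\infty$, which contradicts $E(-\infty)=-\infty$.
\end{proof}

\section{Systems with three components or more}

In this section, $\bD=\bI$ and we prove Theorem \ref{thm:three}. In both examples, $\lambda_{PF}(\bL)=1$ and $c^\star=2$.

It suffices to treat $N=3$. To add a component, duplicate the last row of $\bL$ and of $\bC$, split their last column into two equal halves, and replace the lower right $2\times2$ block of the new $\bL$ by $l_{N,N}\bI_2$. This preserves $(H)$ and $\lambda_{PF}(\bL)$, and $\bp\mapsto(\bp,p_N)$ maps profiles to profiles.

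\subsection{Two profiles with minimal speed}

In this example, $u_2$ produces $u_3$, which harms $u_1$, while $u_1$ harms both. We construct one wave led by $u_1$ and another led by $u_2$ and $u_3$. Let $\bL=\bI+\bM_\eta$, where
\[
\bM_\eta=\begin{pmatrix}-\eta&0&\eta\\ \eta&-\eta&0\\0&1&-1\end{pmatrix},\qquad
\bC=\begin{pmatrix}1&\eta&30\\1&\varepsilon&\eta\\ \Gamma&\eta&\varepsilon\end{pmatrix},\qquad\varepsilon=\ee^{-\Lambda}.
\]
We will choose $\Gamma\geq1$ large, then $\Lambda>0$ large, then $\eta\in(0,1]$ small. In terms of $\bY=\ee^\xi\bp$, the system $(TW[2])$ reads
\[
\bY''+\bM_\eta\bY=\ee^{-\xi}(\bC\bY)\circ\bY.
\]

Let $P$ be the classical front solving $-P''-2P'=P(1-P)$, translated so that $W=\ee^\xi P=\xi+O(1)$ at $+\infty$. Then $W''=PW$, $0<W'<1$ and $W<\ee^\xi$. The function $\overline g=W(\cdot+\Lambda)$ satisfies
\[
\overline g''=\varepsilon\ee^{-\xi}\overline g^2,\qquad\varepsilon\ee^{-\xi}\overline g=P(\cdot+\Lambda)<1.
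\]
We also need subsolutions. Given $\xi_1\in\R$, $\ell(\xi)=\xi-\xi_1$ and an exponentially decaying $k\geq0$ with $\int_{\xi_1}^{+\infty}\ell k\leq\frac12$, let
\begin{equation}\label{eq:sub}
g(\xi)=\ell(\xi)-\int_{\xi_1}^{+\infty}\min(\ell(\xi),\ell(s))\,\ell(s)k(s)\,\mathrm ds\qquad\text{for }\xi\geq\xi_1.
\end{equation}
Then $\ell/2\leq g\leq\ell$, $g''=\ell k\geq kg$ and $g=\xi+O(1)$. Let $\underline g$ be this function, extended by $0$, for $k=(\Gamma+32)\ee^{-\xi}\overline g$ and $\xi_1$ so large that also $\underline g\leq\overline g$.

\emph{Step 1: a fixed point problem.} Let $\mathscr X$ be the set of measurable $\hat\bY$ with $\zero\leq\hat\bY\leq\overline g\one$. With the local weak-$\star$ topology, it is convex, compact and metrizable. Let $\mathscr Y$ be the set of continuous $\bY$ with $\underline g\one\leq\bY\leq\overline g\one$, with the locally uniform topology. For $\eta\in[0,1]$ and $\hat\bY\in\mathscr X$, consider the cooperative system
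\begin{equation}\label{eq:frozen}
Y_i''+(\bM_\eta\bY)_i=\ee^{-\xi}Y_i\Big(c_{i,i}Y_i+\sum_{k\neq i}c_{i,k}\hat Y_k\Big),\qquad i\in\{1,2,3\}.
\end{equation}
Since $\bM_\eta\one=\zero$, the functions $\underline g\one$ and $\overline g\one$ are a subsolution and a supersolution. So there is a solution in $\mathscr Y$, positive by the strong maximum principle. It is unique. Indeed, if $\by$ is the difference of two solutions in $\mathscr Y$, then $\max(0,y_1,y_2,y_3)$ is convex, bounded and vanishes at $-\infty$.

Denote this solution $\mathcal T_\eta\hat\bY$. By uniqueness and local $\mathscr W^{2,\infty}$ bounds, $(\eta,\hat\bY)\mapsto\mathcal T_\eta\hat\bY$ is continuous from $[0,1]\times\mathscr X$ to $\mathscr Y$.

In Steps 2 and 3, $\bY=\mathcal T_0\hat\bY$, so that
\begin{gather*}
Y_1''=\ee^{-\xi}Y_1(Y_1+30\hat Y_3),\qquad Y_2''=\ee^{-\xi}Y_2(\varepsilon Y_2+\hat Y_1),\\
Y_3''=Y_3-Y_2+\ee^{-\xi}Y_3(\varepsilon Y_3+\Gamma\hat Y_1).
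\end{gather*}
The functions $Y_1$ and $Y_2$ are convex and their slopes increase from $0$ to $1$. Moreover, $Y_1\leq W$ and $Y_3\leq Y_2$, because $(Y_1-W)^+$ and $(Y_3-Y_2)^+$ are convex, bounded and vanish at $-\infty$.

\emph{Step 2: a first invariant set.} Let $a=W'(0)/2$ and define $\mathscr X_1\subset\mathscr X$ by
\begin{equation}\label{eq:X1}
\hat Y_1\geq a\xi\ \text{ in }[0,+\infty),\qquad30\int_0^{+\infty}P\hat Y_3\leq a.
\end{equation}
It contains $a\xi^+\be_1$. If $\hat\bY\in\mathscr X_1$, then
\[
Y_1'(0)\geq1-\int_0^{+\infty}W''-30\int_0^{+\infty}P\hat Y_3\geq a,
\]
whence $Y_1>a\xi$ in $[0,+\infty)$. Next, $1\geq\int_0^{+\infty}\ee^{-\xi}\hat Y_1Y_2\geq aY_2(0)$. Therefore
\[
Y_3\leq Y_2\leq\frac1a+\xi\qquad\text{and}\qquad\Gamma a\xi\ee^{-\xi}Y_3\leq Y_3''+\frac1a+\xi\qquad\text{in }(0,+\infty).
\]
Testing the last inequality against cut-off functions shows that $Y_3\to0$ in $\mathscr L^1_{loc}(0,+\infty)$ as $\Gamma\to+\infty$, uniformly in $\Lambda$ and $\hat\bY$. With the upper bound on $Y_3$, this gives $\int_0^{+\infty}PY_3\to0$ uniformly. We fix $\Gamma>\ee/a$ so large that $\bY$ always satisfies \eqref{eq:X1} with strict inequalities.

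\emph{Step 3: a second invariant set.} Now let $\xi_1=-\Lambda/2$, $\ell=\xi-\xi_1$ and $I=[\xi_1,+\infty)$. Define $\mathscr X_2\subset\mathscr X$ by
\begin{equation}\label{eq:X2}
\hat Y_3\geq\frac\ell6\ \text{ in }I,\qquad\Gamma\ee^{-\xi}\hat Y_1\leq1\ \text{ in }I,\qquad\int_I\ell\ee^{-\xi}\hat Y_1\leq\frac14.
\end{equation}
For large $\Lambda$, it contains $\frac16\ell^+\be_3$. It is disjoint from $\mathscr X_1$, as the conditions on $\hat Y_1$ are incompatible near $\xi=1$.

Let $\hat\bY\in\mathscr X_2$. Then $Y_1''\geq5\ell\ee^{-\xi}Y_1$ in $I$. Integrating over $I$, and then over $(\xi,+\infty)$ using that $Y_1$ increases, we find
\[
\int_I\ell\ee^{-\xi}Y_1\leq\frac15,\qquad5(\ell+1)\ee^{-\xi}Y_1\leq1\ \text{ in }I.
\]
So $\Gamma\ee^{-\xi}Y_1<1$ to the right of $\xi_2=\xi_1+\Gamma$. In $[\xi_2,\xi_2+1]$, we have $Y_1''\geq2\ee^{-\xi_2-1}Y_1(\xi_2)$, whence
\[
\ee^{\xi_2+1}\geq Y_1(\xi_2+1)\geq\ee^{-\xi_2-1}Y_1(\xi_2).
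\]
Therefore, in $[\xi_1,\xi_2]$,
\[
\Gamma\ee^{-\xi}Y_1\leq\Gamma\ee^{-\xi_1+2\xi_2+2}=\Gamma\ee^{2\Gamma+2-\Lambda/2}<1
\]
provided $\Lambda$ is large.

Next, $Y_2''\leq kY_2$ with $k=P(\cdot+\Lambda)+\ee^{-\xi}\hat Y_1$, and $\int_I\ell k\leq\frac12$ provided $\Lambda$ is large. With $g$ given by \eqref{eq:sub}, the function $(g-Y_2)^+$ is convex and bounded in $I$ and vanishes at $\xi_1$. So $Y_2\geq g\geq\ell/2$ in $I$. It follows that $-Y_3''+3Y_3\geq\ell/2$ in $I$. Since $Y_3>\ell/6$ at $\xi_1$ and near $+\infty$, the maximum principle gives $Y_3>\ell/6$ in $I$.

We fix $\Lambda$ accordingly. Then $\bY$ always satisfies \eqref{eq:X2} with strict inequalities.

\emph{Step 4: conclusion.} The strict versions of \eqref{eq:X1} and \eqref{eq:X2} define open subsets of $\mathscr Y$. Indeed, the integrals are continuous on $\mathscr Y$, and the pointwise conditions hold near $+\infty$ uniformly on $\mathscr Y$. The sets $\mathscr X_1$ and $\mathscr X_2$ are convex and compact. For small $\eta>0$, the map $\mathcal T_\eta$ thus sends each of them into itself, and the Schauder--Tychonoff theorem gives a fixed point in each.

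We obtain two distinct positive solutions $\bp=\ee^{-\xi}\bY\leq\ee^\Lambda\one$ of $(TW[2])$. Both are equivalent to $\xi\ee^{-\xi}\one$ at $+\infty$, so they are not translates of each other.

It remains to check that they are profiles. The function $S=\bn_{PF}(\bL^T)^T\bp$ satisfies $-S''-2S'\geq S-KS^2$ for some $K>0$, so it has no local minimum below $1/K$. If $\liminf_{-\infty}S=0$, then $S(-\infty)=0$, which is excluded as in Lemma \ref{lem:invasible}. So $\liminf_{-\infty}S>0$. If $p_i(\xi_n)\to0$ with $\xi_n\to-\infty$, a limit of $\bp(\cdot+\xi_n)$ would vanish identically, by the strong maximum principle and irreducibility. This is now impossible, and Theorem \ref{thm:three} i) is proved.\qed

\subsection{Profiles with no limit at the back}

We perturb the May--Leonard system \cite{ML} by asymmetric mutations:
\[
\bC=\begin{pmatrix}1&1/2&2\\2&1&1/2\\1/2&2&1\end{pmatrix},\qquad\bL=(1-\eta)\bI+\eta\,\bn\one^T,\qquad\bn=\frac14\begin{pmatrix}1\\1\\2\end{pmatrix}.
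\]
Following \cite{ML}, we compare the product of the components with their sum. For $\bu\in\mathsf K\setminus\{\zero\}$, let
\[
S=u_1+u_2+u_3,\qquad\Sigma=u_1u_2+u_2u_3+u_3u_1,\qquad V=\frac{u_1u_2u_3}{S^3}.
\]
Then $\bu^T\bC\bu=S^2+\Sigma/2\in[S^2,\frac76S^2]$ and $V(\bn)=\frac1{32}<\frac1{30}<\frac1{27}=V(\one)$. Along a bounded nonnegative solution $\bp$ of $(TW[c])$, we have $-S''-cS'=S-\bp^T\bC\bp$, whence $S\leq1$.

\emph{Step 1: for small $\eta$, all positive steady states satisfy $V>\frac1{30}$.} Such a state $\bv$ satisfies $\bC\bv\geq(1-\eta)\one$. A limit point as $\eta\to0$ therefore satisfies $(\bC\bv)_i\geq1$ for all $i$, with equality if $v_i>0$. Inspecting the possible supports shows that the only such vector is $\frac27\one$.

\emph{Step 2: the profiles enter $\{V<\frac1{30}\}$.} Let $c\geq\frac52$, so that $\mu=\mu_c\leq\frac12$. Let $\bp\in\mathscr P_c$ be translated so that $\bp\sim\ee^{-\mu\xi}\bn$. The operator $\mathcal Lx=-x''-cx'-x$ satisfies
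\begin{gather*}
\mathcal L\ee^{-\mu\xi}=0,\qquad\mathcal L\ee^{-2\mu\xi}=(1-2\mu^2)\ee^{-2\mu\xi}\geq\tfrac12\ee^{-2\mu\xi},\\
-\tfrac76S^2\leq\mathcal LS\leq0,\qquad|(\mathcal L+\eta)(p_i-n_iS)|\leq2S^2.
\end{gather*}
If $\mathcal Lx\leq0$ or $(\mathcal L+\eta)x\leq0$, and if $\limsup_{\pm\infty}\ee^{\mu\xi}x\leq0$, the maximum principle applied to $\ee^{\mu\xi}x$ gives $x\leq0$. We deduce successively
\[
S\leq\ee^{-\mu\xi},\qquad S\geq\ee^{-\mu\xi}-4\ee^{-2\mu\xi},\qquad|p_i-n_iS|\leq4\ee^{-2\mu\xi}.
\]
Hence there is $\delta\in(0,\frac12)$, independent of $\eta$, $c$ and $\bp$, such that $S>\delta$ and $V<\frac1{30}$ at the point where $\ee^{-\mu\xi}=2\delta$.

\emph{Step 3: they never leave it.} The function $\bu(t)=\bp(-ct)$ satisfies $\dot\bu-c^{-2}\ddot\bu=\mathbf f(\bu)$. Since $\dot\bu$ is bounded,
\[
\dot\bu(t)=\int_0^{+\infty}\ee^{-s}\,\mathbf f\left(\bu(t+c^{-2}s)\right)\mathrm ds.
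\]
This gives first a universal bound on $\dot\bu$, and then $\dot\bu=\bu\circ(\one-\bC\bu)+O(\eta+c^{-2})$. Where $S=\delta$, we thus have
\[
\dot S\geq\delta-\tfrac76\delta^2+O(\eta+c^{-2}).
\]
The compact set $\{V=\frac1{30},\ \delta\leq S\leq1\}$ meets neither $\partial\mathsf K$ nor $\operatorname{span}(\one)$. On this set, $S^2-3\Sigma$ has a positive minimum and
\[
\frac{\dot V}{V}=-\frac{S^2-3\Sigma}{2S}+O(\eta+c^{-2}).
\]
If $\eta$ is small and $c$ is large, $\bu$ therefore cannot leave $\{S>\delta,\ V<\frac1{30}\}$ as $t$ increases. A limit of $\bp$ at $-\infty$ would be a positive steady state with $V\leq\frac1{30}$, which contradicts Step 1. This proves Theorem \ref{thm:three} ii).\qed

\section{Discussion}

\subsection{Which parts of Girardin's conjecture are true?}

If $\nu_1\neq\nu_2$, Theorem \ref{thm:selection} proves the monostable part, including the borderline cases left aside in \cite{G2}, and it decides which alternative occurs.

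At resonance, the monostable part can fail. Take $d_1=d_2$, $r_1=r_2$, $\rho_1<0<\rho_2$ and $\bM$ proportional to $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. Then $\sigma_\eta=1$. By Theorem \ref{thm:resonance}, the profiles converge uniformly to a single wave whose second component is positive and vanishes at $\pm\infty$. This wave is not monotonic and there is no splitting.

The bistable part is false, even away from resonance. Take $\mathbf d=(1,4)^T$ and $\mathbf r=(\frac54,1)^T$. For any $c_0>4$, both $\chi_{i,0}(\frac12)$ are negative, so $c_\eta=c_0$ is an admissible speed for small $\eta$. From $\chi_{2,0}(\lambda)-\chi_{1,0}(\lambda)=3\lambda^2-\frac14$, we find
\[
\nu_2>\nu_1\ \text{ if }4<c_0<\frac8{\sqrt3},\qquad\nu_1>\nu_2\ \text{ if }c_0>\frac8{\sqrt3}.
\]
For every bistable $\bC$, the slow waves thus converge uniformly to $P_2\be_2$ and the fast ones to $P_1\be_1$. The conjecture predicts the same survivor for all $c_0$ as soon as the bistable speed is nonzero. Matrices $\bC$ with a nonzero bistable speed exist, because this speed is strictly monotonic with respect to $c_{1,2}$ (Kan-On \cite{K95}).

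\subsection{Why does the oscillatory system of \cite{G3} have no oscillatory front?}

That system satisfies the assumptions of the following proposition, which extends the Lotka--Volterra case of \cite[Theorem 1.2]{G2} for every $N$.

\begin{prop}
Assume $\bD=\bI$ and $\bC\bn=\gamma\one$, where $\bn=\bn_{PF}(\bL)$ and $\gamma>0$. Then every $\bp\in\mathscr P_c$ has the form $p\bn$, where $p$ is the scalar front solving $-p''-cp'=p(\lambda_{PF}(\bL)-\gamma p)$.
\end{prop}

\begin{proof}
Let $x_k=p_k/n_k$ and $\lambda=\lambda_{PF}(\bL)$. At a given point, let $x_i$ be the largest of these numbers and $x_k$ the smallest. Then
\[
\frac{(\bL\bp)_i}{n_i}\leq\lambda x_i,\qquad\frac{(\bL\bp)_k}{n_k}\geq\lambda x_k,\qquad(\bC\bp)_ix_i\geq\gamma x_kx_i\geq(\bC\bp)_kx_k.
\]
Hence $Z=\ee^{\mu_c\xi}(\max_kx_k-\min_kx_k)\geq0$ satisfies $Z''+(c-2\mu_c)Z'\geq0$ in the sense of distributions, and $Z(-\infty)=0$. If $c>c^\star$, then $Z(+\infty)=0$ by \eqref{eq:edge}. If $c=c^\star$, then $Z$ is convex and $Z=o(\xi)$ at $+\infty$. In both cases, $Z=0$.
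\end{proof}

\subsection{What remains open?}

When there are several positive steady states, Theorem \ref{thm:main} does not say which one is reached, and we have identified it only for small mutations. In the resonant bistable case with $0<\sigma<+\infty$, we have not determined how $\bq_\sigma(-\infty)$ depends on $\sigma$. Our uniqueness proof uses the linearity of the competition through \eqref{eq:minus}, so it does not cover the nonlinear terms allowed in \cite{G1,G2}. Finally, we do not address the convergence of solutions of the Cauchy problem to the wave of minimal speed. By Theorem \ref{thm:three} i), for $N\geq3$ this question includes a choice between several waves.

\end{document}
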